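\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vecP}{\mathsf{P}}
\newcommand{\Zvir}{Z_{\rm Vir}}
\newcommand{\Ztv}{Z_{\rm CTV}}
\newcommand{\sixj}[6]{\begin{Bmatrix}#1&#2&#3\\#4&#5&#6\end{Bmatrix}}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1}.}

\begin{document}

\begin{center}
{\bf\LARGE Conformal Turaev-Viro Theory and Hyperbolicity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The partition function of Conformal Turaev-Viro (CTV) theory is the modular $S$-transform of a squared Virasoro TQFT amplitude, provided that both are well defined. We determine exactly when the CTV integral converges, for every central charge $c\geq 25$. It converges absolutely if and only if the triangulation carries an angle structure, and a trivalent graph has such a triangulation if and only if it is hyperbolic with parabolic meridians. This disproves the conjecture that the integral converges on all large triangulations. For every hyperbolic graph we obtain a finite topological invariant, and for every convergent triangulation we find the exact domain of absolute convergence of the $S$-transform. The main tool is a sharp two-sided estimate of the Virasoro $6j$-symbol at large weights.
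\end{abstract}

\tableofcontents

\section{Introduction}

On a fixed topology, the path integral of pure AdS$_3$ gravity is computed by Virasoro TQFT \cite{CEZ}. Because the spectrum is continuous and unbounded, this theory gives finite answers only on some manifolds. Hyperbolic manifolds are expected to be among them, but the rules of the theory do not make this apparent.

Hartman \cite{H1} introduced a formulation by triangulations, called Conformal Turaev-Viro theory, and applied it to gravity in \cite{H2}. Let $\Gamma$ be a trivalent graph in a closed 3-manifold $M_E$, with weights $\vecP=(P_1,\dots,P_n)$ on its edges. Choose a triangulation $T$ containing $\Gamma$, and call its other edges internal. Then
\begin{align}\label{ctv}
\Ztv(M_E,\Gamma(\vecP))=\int_0^\infty\prod_{e\ {\rm internal}}dP_e\,\rho_0(P_e)\prod_{\Delta\in T}W(\Delta)\ ,
\end{align}
where $W$ is the Virasoro $6j$-symbol and $\rho_0$ is the Cardy density. The main result of \cite{H1} is a diagrammatic derivation of a Fourier relation between the two theories. Since the kernel $S_{P'P}=2\sqrt2\cos(4\pi P'P)$ squares to one, it can be written
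\begin{align}\label{fourier}
|\Zvir(M_E,\Gamma(\vecP'))|^2=\int_0^\infty\prod_{i=1}^n dP_i\,S_{P_i'P_i}\ \Ztv(M_E,\Gamma(\vecP))\ .
\end{align}

This relation is conditional on its two sides being defined, and the classification of the admissible pairs $(M_E,\Gamma)$ was left open. Two conjectures were offered. A triangulation is called \textit{large} if $H_2(M_E-V_{int})=0$, where $V_{int}$ is the set of vertices not on $\Gamma$. The first conjecture is that \eqref{ctv} is finite and independent of $T$ when $T$ is large and $\Zvir$ is finite. The second is that a large triangulation exists when the complement of $\Gamma$ is hyperbolic.

In this paper we solve the convergence problem. We prove that
\begin{align}
\text{\eqref{ctv} converges absolutely on $T$}\quad&\Longleftrightarrow\quad\text{$T$ has an angle structure,}\label{main1}\\
\text{\eqref{ctv} converges absolutely on some $T$}\quad&\Longleftrightarrow\quad\text{$(M_E,\Gamma)$ is hyperbolic.}\label{main2}
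\end{align}
Here `hyperbolic' refers to a metric with parabolic meridians, defined in section \ref{s:ctv}. No semiclassical limit is involved, so the theory detects hyperbolicity at any single value of $c\geq25$. Largeness turns out to be neither necessary nor sufficient, and both conjectures fail as stated. In their place we show that every hyperbolic graph has a canonical class of convergent triangulations, all giving the same $\Ztv$. For all these graphs, the right side of \eqref{fourier} is a finite, analytic topological invariant.

The closest earlier work is that of Liu, Ming, Sun, Wu and Yang \cite{L1}, who study the same integral for ideal triangulations with every edge integrated. They prove that an angle structure is sufficient for convergence. They also obtain an invariant of hyperbolic manifolds with closed geodesic boundary from the Kojima decomposition, and compute its volume asymptotics. Torus cusps are treated in \cite{L2}. The implications from right to left in \eqref{main1} and \eqref{main2}, and our invariance theorem, extend their results to graphs. The implications from left to right are new, and our proof also gives the converse of their convergence theorem.

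The converse needs a lower bound on an oscillatory integral. The fusion kernel has been expanded along particular directions of large weight, for example in \cite{CGMP,ABBL,L2}. We find its decay rate throughout $\R_+^6$, with a lower bound that remains valid when edges of the tetrahedron are identified. On the topological side we use the Casson--Lackenby area argument \cite{Lack}, the hyperbolization criterion in \cite{HHMP}, and the insertion of flat tetrahedra as in \cite{HRS,ZQY}. The duality between angle structures and Euler characteristics is also a known idea \cite{KR,ZQY}.

There are three things we do not prove. We do not rederive \eqref{fourier}: none of our proofs use it, and conclusions about $\Zvir$ itself rest on \cite{H1}. We do not show that all convergent triangulations of a graph agree, the analogue of which is conjectured in \cite{L1}. Finally, divergence always means failure of absolute convergence, and we do not exclude that some divergent integrals can be regularized.

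\subsubsection*{Examples}
The tetrahedron graph in $S^3$ has a convergent triangulation with two tetrahedra. It also has a large triangulation with five, on which the integrand grows exponentially. The planar $\Theta$-graph has $\Zvir=1$, yet all of its triangulations diverge. In the other direction, there are graphs in the three-torus that have convergent triangulations but no large ones.

\subsubsection*{Outline}
Section \ref{s:ctv} gives the definitions and precise statements. In section \ref{s:sixj} we estimate the $6j$-symbol, and in section \ref{s:examples} we work out the examples. The criterion \eqref{main1} and the domain of the $S$-transform are derived in section \ref{s:angles}. Section \ref{s:hyp} proves \eqref{main2} and topological invariance. The special functions are reviewed in appendix \ref{app}, where we also prove a positivity statement needed for the lower bound.

\section{Conformal Turaev-Viro theory and angle structures}\label{s:ctv}

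Fix $b>0$ and set $Q=b+b^{-1}$, so that $c=1+6Q^2\geq25$. The Cardy density is
\begin{align}
\rho_0(P)=4\sqrt2\sinh(2\pi bP)\sinh(2\pi P/b)\sim\sqrt2\,e^{2\pi QP}\qquad(P\to\infty)\ .
\end{align}
Throughout, $M_E$ is closed, connected and orientable, and $\Gamma$ is a nonempty trivalent graph without circle components. A triangulation is a gluing of tetrahedra along faces, with self-identifications allowed, in which each edge of $\Gamma$ is an edge. The edges $e_1,\dots,e_n$ of $\Gamma$ are called external. We call $T$ \textit{convergent} if \eqref{ctv} converges absolutely for almost every $\vecP\in\R_+^n$.

Number the edges of a tetrahedron so that its faces are $(123)$, $(156)$, $(246)$, $(345)$. Edges $k$ and $k+3$ are then opposite, and the weight is
\begin{align}
W(P)=\sixj{P_1}{P_2}{P_3}{P_4}{P_5}{P_6}\ .
\end{align}
Let $s_k=P_k+P_{k+3}$, and let $f$ be half the largest of the four face sums $P_i+P_j+P_k$. We will see that $W$ decays like $e^{-\pi QH}$, with
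\begin{align}
H(P)=\max(s_1,s_2,s_3,f)\ .
\end{align}
For nonnegative numbers $w_e$ on the internal edges, extended by zero on $\Gamma$, define
\begin{align}\label{chi}
\chi(w)=\sum_e w_e-\frac12\sum_{\Delta\in T}H(w|_\Delta)\ .
\end{align}
To explain the notation, suppose $w$ counts the intersections of the edges with a closed normal surface. Then $H$ counts each triangle once and each quadrilateral twice, so $\chi(w)$ is the Euler characteristic.

An \textit{angle assignment} $\alpha$ gives six nonnegative dihedral angles to each tetrahedron, with sum at most $\pi$ at each of its vertices. We write $\alpha(e)$ for the total angle around an edge $e$ of $T$. An \textit{angle structure} is an assignment with positive angles, vertex sums less than $\pi$, and $\alpha(e)=2\pi$ on every internal edge. No condition is imposed on the total angle around an external edge.

\stmt{Theorem 1} The following are equivalent: $(i)$ $T$ is convergent; $(ii)$ $\chi(w)<0$ for all $w\neq0$; $(iii)$ $T$ has an angle structure. When they hold, \eqref{ctv} converges absolutely for every $\vecP\in\R_+^n$, to a continuous and exponentially decaying function.

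\medskip
Remove from $M_E$ the graph $\Gamma$ and an open ball around each of its vertices. We call $(M_E,\Gamma)$ \textit{hyperbolic} if the result has a complete hyperbolic metric of finite volume in which the boundary thrice-punctured spheres are geodesic. The meridians of $\Gamma$ are then parabolic, and the metric is unique \cite{HHMP}.

\stmt{Theorem 2} $(M_E,\Gamma)$ has a convergent triangulation if and only if it is hyperbolic.

\medskip
A hyperbolic graph has a canonical decomposition into polyhedra. Subdividing it as described in section \ref{ss:kojima} gives the \textit{Kojima triangulations}.

\stmt{Theorem 3} A hyperbolic graph has convergent Kojima triangulations, and they all give the same function $\Ztv(M_E,\Gamma(\vecP))$. This function is a topological invariant of the labeled graph.

\stmt{Theorem 4} Let $\vecP'\in\mathbb{C}^n$. The right side of \eqref{fourier}, viewed as an integral over all edges of $T$, converges absolutely if and only if $T$ has an angle structure with
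\begin{align}\label{tube}
\alpha(e_i)>\frac{4\pi}{Q}\,|{\rm Im}\,P_i'|\ ,\qquad i=1,\dots,n\ .
\end{align}
For convergent $T$ this region is an open tube containing $\R^n$, and the transform is holomorphic there.

\section{The $6j$-symbol at large weights}\label{s:sixj}

Call $P\in\R_+^6$ \textit{$R$-generic} if the following quantities are all at least $R$: the weights $P_k$; the numbers $|P_i\pm P_j\pm P_k|$ for each face; the number $|\max_ks_k-f|$; and those differences $|s_k-s_l|$ that are nonzero. We must allow $s_k=s_l$, because the edge identifications in a triangulation can force it.

\stmt{Lemma 1} For every $0<\epsilon<1$ we have $|W(P)|\leq C_\epsilon\,e^{-(1-\epsilon)\pi QH(P)}$ on $\R_+^6$.

\stmt{Lemma 2} There are a finite set $\mathcal Q$ of quadratic forms on $\R^6$ and a finite set $\Psi\subset\R/2\pi\mathbb Z$ with the following property. For each $\epsilon>0$ there are $R,c_\epsilon>0$ such that
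\begin{align}
|W(P)|\geq c_\epsilon\,e^{-\pi QH(P)}
\end{align}
whenever $P$ is $R$-generic and every nonzero value $q(P)$, $q\in\mathcal Q$, is at distance at least $\epsilon$ from $\Psi$ modulo $2\pi$.

\subsection{Integral representation}

Permute the columns so that $s_1\geq s_2\geq s_3$, and let $d_k=P_k-P_{k+3}$. The $6j$-symbol is even in each weight, so we may use the representation \eqref{TV} with $P_6$ replaced by $-P_6$. After a shift of the integration variable, $|W|$ is a fixed constant times $|I|$, where
\begin{align}
I=\int_\R dy\,F(\eta+iy)\ ,\qquad F(u)=\prod_{j=1}^4S_b(u-i\tau_j)\,S_b(\tfrac Q2-u+i\sigma_j)\ ,\qquad0<\eta<\tfrac Q2\ ,
\end{align}
and
\begin{align}
\tau&=\tfrac12\,(s_3+d_1+d_2,\ \ s_3-d_1-d_2,\ -s_3+d_1-d_2,\ -s_3-d_1+d_2)\ ,\\
\sigma&=\tfrac12\,(s_1+s_2-d_3,\ \ s_1-s_2+d_3,\ -s_1+s_2+d_3,\ -s_1-s_2-d_3)\ .
\end{align}
Both quadruples sum to zero. We have $\sigma_1\geq\sigma_2\geq\sigma_3\geq\sigma_4$ and
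\begin{align}
\sigma_1+\sigma_2=-\sigma_3-\sigma_4=s_1\ ,\qquad
\mu:=\max_{i\neq j}(\tau_i+\tau_j)=\max(|d_1|,|d_2|,s_3)\leq s_1\ .
\end{align}
Up to sign, the sixteen differences $\tau_i-\sigma_j$ are the sixteen combinations $P_i\pm P_j\pm P_k$ on the faces. Writing $\tau^\pm$ for the largest and smallest $\tau_i$, we get
\begin{align}\label{twof}
2f=\max(\tau^+-\sigma_4,\ \sigma_1-\tau^-)\ .
\end{align}

The integrand is controlled by two convex piecewise linear functions,
\begin{align}
A(y)&=\textstyle\sum_j|y-\tau_j|=\max\big(4|y|,\ 2\mu,\ 2y+2\tau^+,\ -2y-2\tau^-\big)\ ,\label{A}\\
B(y)&=\textstyle\sum_j|y-\sigma_j|=\max\big(4|y|,\ 2s_1,\ 2y+2\sigma_1,\ -2y-2\sigma_4\big)\ .\label{B}
\end{align}
Let $u=\eta+iy$ with $\eta$ bounded. At a fixed distance from the poles of $F$, the asymptotic formula \eqref{asym} gives, uniformly in $P$,
\begin{align}\label{bound}
|F(u)|\lesssim e^{-\pi U}\ ,\qquad U=(\tfrac Q2-\eta)A(y)+\eta B(y)\ .
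\end{align}
If $y$ is at distance $r\geq1$ from all the $\tau_j$ and $\sigma_j$, the same formula gives
\begin{align}\label{gauss}
F(u)&=e^{-\pi U+i\Phi(y)+i\varphi(\eta)}\,\big(1+O(e^{-\gamma r})\big)\ ,\\
\Phi(y)&=\frac\pi2\sum_j\big[(y-\tau_j)|y-\tau_j|-(y-\sigma_j)|y-\sigma_j|\big]\ ,\qquad\Phi'=\pi(A-B)\ .\notag
\end{align}
Here $\gamma>0$ is a constant, and the real function $\varphi$ depends only on how many $\tau$'s and $\sigma$'s lie below $y$. The leading term is the exponential of a polynomial in $u$ of degree at most two. The product of a subset of the eight factors obeys the same formula, with the sums restricted to that subset.

Changing the signs of $y$ and of all the $\tau_j,\sigma_j$ conjugates $F$. We refer to this as reflection, and use it to halve the number of cases.

\subsection{Upper bound}

By \eqref{twof}--\eqref{B}, we have $A+B\geq4f$, $B\geq2s_1$, and $A,B\geq4|y|$. The choice $\eta=Q/4$ gives $U\geq Q[(1-\epsilon)f+2\epsilon|y|]$. The choice $\eta=(1-\epsilon)Q/2$ gives $U\geq Q[(1-\epsilon)s_1+2\epsilon|y|]$. Integrating \eqref{bound} along the better of these two lines proves Lemma 1.

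\subsection{Lower bound}

Let $P$ be $R$-generic, and fix $\delta=\frac18\min(b,b^{-1})$. All error terms $o(1)$ refer to $R\to\infty$ and are uniform in $P$. There are three cases.

\paragraph{A face dominates.}
Suppose $f\geq s_1+R$. By reflection we may assume $2f=\tau^+-\sigma_4$. The lines $2y+2\tau^+$ and $-2y-2\sigma_4$ cross at height $2f$, at the point $y_*=-\frac12(\tau^++\sigma_4)$. For $j\leq3$, and for the three $\tau_i$ other than $\tau^+$,
\begin{align}
\sigma_j-y_*\geq f-s_1\geq R\ ,\qquad y_*-\tau_i\geq f-\mu\geq R\ .
\end{align}
The first three differences add up to $\tau^+-y_*$, and the second three add up to $y_*-\sigma_4$. So all eight points are at distance at least $R$ from $y_*$, and within this distance $A$ and $B$ coincide with the two lines.

Move the contour to $\eta=Q/4+\delta$ for $y<y_*$ and to $\eta=Q/4-\delta$ for $y>y_*$, with a horizontal segment between them. No poles are crossed. Since $A$ and $B$ lie above the two lines everywhere,
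\begin{align}
U\geq Qf+4\delta|y-y_*|
\end{align}
on the whole contour. By \eqref{gauss}, $e^{\pi Qf-i\Phi(y_*)}F(u)$ converges, as a function of $u-iy_*$, to a fixed phase times $\exp[-2\pi i(u-iy_*-Q/4)^2]$. Dominated convergence shows that $e^{\pi Qf}|I|$ tends to the modulus of a complete Fresnel integral, which is nonzero.

\medskip
In the remaining cases $s_1\geq f+R$. Define $a_+=s_1-\tau^+$ and $a_-=-s_1-\tau^-$. Genericity gives
\begin{align}\label{gaps}
a_+-\sigma_3\geq2(s_1-f)\geq2R\ ,\qquad|a_+-\sigma_2|=|\sigma_1-\tau^+|\geq R\ ,\qquad
\sigma_1-\tfrac{s_1}2=\tfrac{s_1}2-\sigma_2\geq R\ ,
\end{align}
together with the reflected inequalities.

\paragraph{One or two opposite pairs dominate.}
Suppose $s_1>s_3$, so that $\mu\leq s_1-R$. The set where $A\leq2s_1$ is the interval with endpoints
\begin{align}
z_+=\min(a_+,s_1/2)\ ,\qquad z_-=\max(a_-,-s_1/2)\ .
\end{align}
Move the contour to $\eta=Q/2+\delta$ on this interval and to $\eta=Q/2-\delta$ outside it, with horizontal segments at $z_\pm$. On the new contour
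\begin{align}
D:=U-Qs_1=\delta\,|A-2s_1|+\eta\,(B-2s_1)\geq0\ .
\end{align}
The only poles that can be crossed are $u=Q/2+i\sigma_j$ with $z_-<\sigma_j<z_+$. By \eqref{gaps} this excludes $j=1,4$. At the upper end there are two possibilities.

If $a_+<\sigma_2$, then $z_+=a_+$ and the pole at $\sigma_2$ is not crossed. The point $a_+$ lies between $\sigma_3$ and $\sigma_2$, at distance at least $R$ from both. Also $\tau^+>\sigma_1$, and $a_+-\tau_i\geq s_1-\mu\geq R$ for the other $\tau_i$. Within distance $R$ of $a_+$ we therefore have $B=2s_1$ and $A=2s_1+2(y-a_+)$. This is a Gaussian saddle. As in the first case, its neighborhood contributes $e^{-\pi Qs_1+i\Phi(a_+)}(\kappa_++o(1))$ with $\kappa_+\neq0$.

If $a_+>\sigma_2$, then $z_+\geq\sigma_2+R$ and the pole at $\sigma_2$ is crossed. When $s_1>s_2$ the pole is simple, and the other seven points are at distance at least $R$ from it. Applying \eqref{gauss} to the other seven factors, the residue contributes $e^{-\pi Qs_1+i\Phi(\sigma_2)}(\kappa_++o(1))$, again with $\kappa_+\neq0$.

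The lower end is treated by reflection. We now check that the rest of the contour contributes $o(e^{-\pi Qs_1})$. The slope of $A$ is at least 2 in modulus except where $A=2\mu$, so
\begin{align}
|A-2s_1|\geq2\min(|y-z_+|,|y-z_-|,R)\ .
\end{align}
Within $R/2$ of an endpoint that is not a saddle, $B-2s_1\geq R$. Hence $D\gtrsim R$ outside the $R/2$-neighborhoods of the saddles. The function $D$ has a bounded number of linear pieces, with slopes in a fixed finite set. Each piece of nonzero slope, and each remaining horizontal segment, thus contributes an amount exponentially small in $R$.

Since $\eta>2\delta$, a slope vanishes only where $A'=B'=0$. Such a piece may be very long, but there the leading term of \eqref{gauss} is a plane wave with frequency $2\pi(s_1-\mu)\geq2\pi R$, and the relative error is integrable. Its contribution is $O(e^{-\pi Qs_1-2\pi\delta R})$.

For $s_1>s_2$ we conclude that
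\begin{align}\label{twoterm}
e^{\pi Qs_1}|I|=|\kappa_++\kappa_-e^{iq}|+o(1)\ ,\qquad q=\Phi(y_-)-\Phi(y_+)=\pi\int_{y_-}^{y_+}dy\,(B-A)\ ,
\end{align}
where $y_+=\min(a_+,\sigma_2)$ and $y_-=\max(a_-,\sigma_3)$. We have $y_-<y_+$, and $A<2s_1=B$ between these points, so $q>0$. The nonzero constants $\kappa_\pm$ take finitely many values. As a function of $P$, the phase $q$ is given by one of finitely many quadratic forms, and these make up $\mathcal Q$. For each choice of $\kappa_\pm$ the leading term in \eqref{twoterm} vanishes for at most one value of $q$ modulo $2\pi$, and these values make up $\Psi$. This proves the bound for $s_1>s_2$.

For $s_1=s_2$ we have $\sigma_2=\sigma_3$. By \eqref{gaps} there are no saddles, and we cross one double pole. Let $G$ be the product of the six factors that are regular there. At the pole, \eqref{gauss} and Cauchy's estimate give
\begin{align}
|G|=e^{-\pi Qs_1}(1+o(1))\ ,\qquad G'/G=\pi(A-B)(\sigma_2)+O(1)\ .
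\end{align}
Equations \eqref{A} and \eqref{gaps} show that $(B-A)(\sigma_2)\geq2R$. The term with $G'$ therefore dominates the residue, and $|I|\gtrsim R\,e^{-\pi Qs_1}$.

\paragraph{Three opposite pairs tie.}
Suppose $s_1=s_2=s_3$, and put $y_0=\sigma_2=\sigma_3$. Now $\mu=s_1$, and \eqref{A} and \eqref{gaps} give $A=2s_1$ for $|y-y_0|\leq R$. So the other six points are at distance at least $R$ from $y_0$. Near $y_0$, the leading term of $G$ is a constant of modulus $e^{-\pi Qs_1}$. On the line $\eta=Q/4$ we have $U\geq Qs_1+\frac Q2|y-y_0|$. Dominated convergence gives
\begin{align}\label{Kb}
e^{\pi Qs_1}|I|=|K_b|+o(1)\ ,\qquad K_b=\int_\R dy\,S_b(\tfrac Q4+iy)^2\ .
\end{align}
We show in appendix \ref{app:pos} that $K_b>0$ for every $b>0$. This completes the proof of Lemma 2.

\section{Examples}\label{s:examples}

Before proving the theorems, we apply them to the conjectures of \cite{H1}.

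\subsection{The tetrahedron graph}

Doubling a tetrahedron triangulates $S^3$ with no internal edges, and gives $\Ztv=W^2$. The region \eqref{tube} is
\begin{align}
|{\rm Im}\,P'_i|+|{\rm Im}\,P'_j|+|{\rm Im}\,P'_k|<Q/2\qquad\text{at each vertex of }\Gamma\ .
\end{align}
This is a check on Theorem 4. According to \cite{H1} the transform is another squared $6j$-symbol, and the square of the prefactor in \eqref{TV} has its first poles on the boundary of this region.

Now open the two faces that share edge 1 and insert a pillow of two tetrahedra. This is a 0-2 move, and it creates two internal edges with weights $x,y$. The integral is
\begin{align}
\int_0^\infty dx\,dy\,\rho_0(x)\rho_0(y)\,V(P_1,P_4)V(x,P_4)V(P_1,y)V(x,y)\ ,\qquad V(x,y)=\sixj{x}{P_2}{P_3}{y}{P_5}{P_6}\ .
\end{align}
If $w$ is 1 on the edge $y$ and zero elsewhere, then $\chi(w)=0$, so this already fails to converge absolutely. Next apply a 2-3 move to the face $(y,P_2,P_6)$ inside the pillow, creating an edge $z$. Of the five resulting $6j$-symbols only
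\begin{align}
\sixj{P_3}{P_5}{y}{P_5}{P_3}{z}
\end{align}
depends on $y$. Thus $\chi(w)=\frac12$, and the integrand has oscillations of size $e^{\pi Qy}$.

Both triangulations are large, since $V_{int}$ is empty and $H_2(S^3)=0$. The amplitude $\Zvir$ is a single $6j$-symbol, so it is finite. These are counterexamples to the first conjecture. The same two moves turn any large triangulation of any graph into a divergent large triangulation.

\subsection{The $\Theta$-graph}

One might hope to repair the conjecture by choosing the triangulation more carefully. This is impossible for the planar $\Theta$-graph in $S^3$. It has $\Zvir=1$, and it has large triangulations, because every manifold with boundary and embedded arcs has an ideal triangulation containing the arcs as edges \cite{Am}. But it is not hyperbolic, so by Theorem 2 none of its triangulations converge. This agrees with \eqref{fourier}, which would require
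\begin{align}
\Ztv(S^3,\Theta(\vecP))\ \propto\ \delta(P_1)\delta(P_2)\delta(P_3)\ .
\end{align}

\subsection{Graphs in the three-torus}

Remove two balls from $M_E=T^3$ and join them by three arcs. By a theorem of Myers \cite{My}, the arcs can be chosen so that their exterior is irreducible, boundary-irreducible, atoroidal and anannular. The exterior is then hyperbolic with closed geodesic boundary, and the resulting graph is also hyperbolic in our sense \cite[section 2.2]{HHMP}. By Theorem 2 it has a convergent triangulation. However, $T^3$ with finitely many points removed has nonzero $H_2$, so no triangulation is large. This disproves the second conjecture as stated.

\section{Relating convergence to angle structures}\label{s:angles}

Theorems 1 and 4 are special cases of one statement. Let $E$ be the set of edges of $T$, and let $J\subset E$ be the set of edges to be integrated. Give each $e\in J$ a density $m_e$ and an angle $\theta_e$, which are either
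\begin{align}
m_e(P)=\rho_0(P),\quad\theta_e=2\pi\qquad\text{or}\qquad m_e(P)=|S_{P'_eP}|,\quad\theta_e=\frac{4\pi}Q|{\rm Im}\,P_e'|\ .
\end{align}
In both cases $m_e(P)\lesssim e^{Q\theta_eP}$. The reverse inequality holds for large $P$, provided that for real $P_e'$ we omit an arbitrarily small fraction of each unit interval. For $w\in\R_+^E$ put
\begin{align}
\chi_\theta(w)=\frac1{2\pi}\sum_{e\in J}\theta_ew_e-\frac12\sum_\Delta H(w|_\Delta)\ .
\end{align}

\stmt{Proposition} The following are equivalent:
\begin{itemize}
\item[$(a)$] $\int\prod_{e\in J}dP_e\,m_e(P_e)\prod_\Delta|W(\Delta)|$ is finite for almost all values of the other weights;
\item[$(b)$] $\chi_\theta(w)<0$ for every nonzero $w\geq0$ supported on $J$;
\item[$(c)$] there is an angle assignment with $\alpha(e)>\theta_e$ for all $e\in J$.
\end{itemize}

The proof uses only the edge identifications. It therefore applies equally to the ideal triangulations of \cite{L1}, where $J=E$.

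\subsection{Duality and convergence}

The angle assignments of one tetrahedron, divided by $\pi$, form the fractional matching polytope of the complete graph on four vertices. An extreme point of such a polytope is supported on vertex-disjoint edges and odd cycles, with values $1$ and $\frac12$ respectively \cite{Sch}. Here the nonzero possibilities are one edge, two opposite edges, or a face. Therefore
\begin{align}\label{support}
\pi\sum_\Delta H(w|_\Delta)=\max_\alpha\sum_e\alpha(e)w_e\qquad(w\geq0)\ .
\end{align}
Restrict $w$ to the unit simplex in $\R_+^J$. The minimax theorem gives
\begin{align}
2\pi\max_w\chi_\theta(w)=\max_w\min_\alpha\sum_{e\in J}(\theta_e-\alpha(e))w_e=\min_\alpha\max_{e\in J}\,(\theta_e-\alpha(e))\ ,
\end{align}
so $(b)$ and $(c)$ are equivalent. Lemma 1 and \eqref{support} show that for any assignment,
\begin{align}\label{decay}
\prod_\Delta|W(\Delta)|\leq C_\epsilon\exp\Big(-(1-\epsilon)Q\sum_{e\in E}\alpha(e)P_e\Big)\ .
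\end{align}
Taking $\epsilon$ small, $(c)$ implies $(a)$.

\subsection{Divergence}

Suppose $(b)$ fails, so that $\chi_\theta(w)\geq0$ for some $w$ supported on $J$, normalized by $\max_ew_e=1$. We will find infinitely many unit cubes along the direction $w$ that each contribute a fixed amount to the integral.

First we control the phases in Lemma 2. For fixed $a\neq0$, consider $at^2+\beta t+\beta'$ on an interval of bounded length. The set where it is within $\epsilon$ of $\Psi$ modulo $2\pi$ has measure $O(\sqrt\epsilon)$, uniformly in $\beta,\beta'$. Indeed, if the derivative is somewhere large, it is nearly constant on the interval and the measure is $O(\epsilon)$. Otherwise the function meets only a bounded number of the $\epsilon$-neighborhoods, and each has a preimage of measure $O(\sqrt\epsilon)$.

Each $q\in\mathcal Q$ and each tetrahedron define a quadratic form on $\R^E$. If this form vanishes identically, it imposes no condition in Lemma 2. If not, we apply the preceding estimate along a direction where it is nonzero. We can thus fix $\epsilon$ so that the phase conditions exclude at most a quarter of the volume of any unit cube. Lemma 2 then fixes $R$.

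Next choose $v\in\R_+^E$ with positive, rationally independent coordinates, and consider the cubes
\begin{align}
X_k=kw+\lambda v+[0,1]^E\ ,\qquad k=k_0,k_0+1,\dots
\end{align}
Their interiors are disjoint. Genericity is controlled by finitely many rational linear forms $\ell$ on $\R^E$. The forms $P_i$, $P_i\pm P_j\pm P_l$ and $s_r-\frac12(P_i+P_j+P_l)$ have nonzero coefficient sums, so no identification of edges can make them vanish. Only the differences of the $s_r$ can vanish identically, which is allowed. Every nonzero $\ell$ has $\ell(v)\neq0$. Taking $\lambda$ large makes $|\ell|\geq R$ on all the cubes when $\ell(w)=0$, and then taking $k_0$ large does the same when $\ell(w)\neq0$. So every tetrahedron is $R$-generic throughout $X_k$.

Since $\chi_\theta$ is homogeneous and Lipschitz, $\chi_\theta(P)\geq k\chi_\theta(w)-O(1)$ on $X_k$. Lemma 2 and the lower bound on $m_e$ now give
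\begin{align}\label{grow}
\prod_{e\in J}m_e(P_e)\prod_\Delta|W(\Delta)|\ \gtrsim\ e^{2\pi Qk\chi_\theta(w)}\geq1
\end{align}
on a subset of $X_k$ of volume at least $\frac12$, with a constant independent of $k$.

All the $X_k$ project to the same unit cube in the unintegrated weights. Let $g_k\in[0,1]$ be the volume of the slice of this subset over a point of that cube. Since $\int g_k\geq\frac12$, Fatou's lemma gives $\int\limsup g_k\geq\frac12$. Hence $\sum_kg_k=\infty$ on a set of positive measure, and there \eqref{grow} makes the integral infinite. So $(a)$ fails, and the Proposition is proved.

\subsection{The partition function and its $S$-transform}

Multiplying an angle structure by a number slightly larger than one gives an assignment with $\alpha(e)>2\pi$ on the internal edges. Conversely, take such an assignment and mix in a small amount of the constant assignment $\pi/4$. The angles become positive and the vertex sums become less than $\pi$. Scaling down the angles around each internal edge then gives an angle structure. Both operations preserve strict lower bounds on the external angles.

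Taking $J$ to be the set of internal edges now gives the equivalences in Theorem 1. Convergence for every $\vecP$, continuity and exponential decay follow from \eqref{decay}, because $\alpha(e_i)>0$. Taking $J=E$ gives Theorem 4. The bound \eqref{decay} makes the convergence locally uniform in the tube, so the transform is holomorphic there.

\section{Relating angle structures to hyperbolic geometry}\label{s:hyp}

\subsection{Convergence implies hyperbolicity}

We use Thurston's hyperbolization theorem in the form given in \cite[section 2.1]{HHMP}. A graph with at least one vertex is hyperbolic if and only if:
\begin{enumerate}
\item every sphere meeting $\Gamma$ transversely in at most two points bounds a ball that is disjoint from $\Gamma$ or meets it in one unknotted arc;
\item the exterior of $\Gamma$ contains no incompressible torus;
\item $(M_E,\Gamma)$ is not the planar $\Theta$-graph in $S^3$.
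\end{enumerate}

Let $T$ be convergent. Take an angle structure and reset the angles at external edges to zero. Give a normal triangle or quadrilateral the area $\sum(\pi-\alpha)-2\pi$, summed over its corners. This is positive, since the vertex sums are less than $\pi$. Adding up the areas in a closed normal surface $\Sigma$ gives
\begin{align}\label{GB}
0<2\pi\big(|\Sigma\cap\Gamma|-\chi(\Sigma)\big)\ .
\end{align}
Thus a normal sphere meets $\Gamma$ at least three times, and a normal torus meets it at least once. Applied to vertex links, this shows that every vertex of $T$ lies on $\Gamma$.

Suppose condition 1 or 2 fails. Among the surfaces that violate them, prefer spheres to tori, and then minimize in turn the intersections with $\Gamma$, with all edges, and with the faces. If the chosen $\Sigma$ is not normal, the standard normalization procedure \cite{Mat} provides either a surgery along a disk that misses the edges, or a disk that pushes $\Sigma$ across a segment of an edge. A surgery, or a push across an internal edge, produces a simpler violating surface.

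A push across an external edge is possible only if $\Sigma$ is a sphere meeting $\Gamma$ twice. It produces a sphere disjoint from $\Gamma$, which by minimality bounds a ball disjoint from $\Gamma$. Undoing the push shows that $\Sigma$ bounds a ball with an unknotted arc, a contradiction. So $\Sigma$ is normal, which contradicts \eqref{GB}.

Finally suppose that $\Gamma$ is the planar $\Theta$-graph. Then $T$ is an ideal triangulation of $S^2\times[0,1]$ containing three vertical arcs. Starting again from an angle structure, scale down the external angles so that each arc has total angle $2\pi/N$, with $N$ large. Lift to the $\mathbb Z_N\times\mathbb Z_N$ cover branched to order $N$ over each arc. We get an ideal triangulation of a closed surface times an interval, with positive angles, vertex sums less than $\pi$, and total angle $2\pi$ at every edge. A manifold with such a triangulation has no essential annulus \cite[Theorem 2.2]{Lack}, whereas this product does. This proves condition 3, and hence the `only if' part of Theorem 2.

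\subsection{Kojima triangulations}\label{ss:kojima}

A hyperbolic graph has a canonical decomposition into finitely many convex polyhedra \cite{Koj,FP}. In the projective model, each cell is a convex polytope whose vertices lie outside the ball and are dual to boundary planes. A segment joining two vertices of a cell passes through the ball, unless it is an edge tangent to the ball at a cusp. The untruncated cells glue to $M_E$. The tangent edges, which have dihedral angle zero, form $\Gamma$, and the total angle around every other edge is $2\pi$.

We call a nondegenerate tetrahedron spanned by vertices of a cell \textit{solid}. Its dihedral angles have vertex sums less than $\pi$. A \textit{flat} tetrahedron is spanned by four vertices of a face and represents a flip of the diagonal. We give it angle $\pi$ on its two diagonals and zero elsewhere.

To construct a Kojima triangulation, choose a vertex in each cell, triangulate the faces not containing it by diagonals, and cone from that vertex. The two sides of a face may then be triangulated differently. We connect them by any sequence of flips and insert the corresponding flat tetrahedra.

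The following observation will justify our uses of Fubini's theorem.

\medskip\noindent
$(*)$ Consider an integral over a union of solid and flat tetrahedra, in which every integrated edge has total angle $2\pi$ and belongs to a solid tetrahedron. Then the integral converges absolutely. For some $\zeta>0$ and all $\epsilon>0$, it is a continuous function of the remaining weights bounded by
\begin{align}\label{star}
C_\epsilon\exp\Big(-Q\sum_e(\alpha(e)+\zeta_e-\epsilon)P_e\Big)\ ,
\end{align}
where $\zeta_e=\zeta$ if $e$ belongs to a solid tetrahedron and $\zeta_e=0$ otherwise.

\medskip\noindent
To prove this, add a small $\zeta$ to every angle of every solid tetrahedron and apply \eqref{decay}.

Any triangulation of a polygon can be turned into the fan at a chosen vertex by flips that each increase the degree of that vertex. Such a sequence uses only diagonals of the initial and final triangulations. If we triangulate all faces by fans and use these sequences, then every edge of the Kojima triangulation belongs to a solid tetrahedron. By $(*)$ it is convergent. This completes the proof of Theorem 2.

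\subsection{Independence of the subdivision}

To prove Theorem 3 we assign an amplitude directly to each cell $C$. Let $t$ be a triangulation of $C$ by solid tetrahedra. Define $Y(t)$ by integrating the product of its $6j$-symbols over the edges interior to $C$. This is a function of independent weights on the edges and face diagonals of $C$. A diagonal has total angle $\pi$, so by \eqref{star}, $Y(t)$ is square integrable in the diagonal weights with respect to $\rho_0$.

The regular triangulations of a polytope are connected by bistellar flips, and they include a cone from each vertex \cite{DRS}. All the other cones are reached by flipping diagonals in the faces that do not contain the apex. Since the vertices of $C$ are in convex position, only three kinds of flip occur:
\begin{itemize}
\item A 2-3 flip preserves $Y$, by the pentagon identity.
\item A 4-4 flip changes the diagonal of a planar quadrilateral inside $C$. Use the old diagonal on one side of the quadrilateral and the new one on the other, with a flat tetrahedron between them. Both diagonals have degree three, and integrating out one or the other gives the two triangulations. So $Y$ is preserved.
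\item A 2-2 flip changes a diagonal in a face of $C$. By the pentagon identity, it acts on $Y$ by the fusion transform \eqref{fusion} in that diagonal.
\end{itemize}
In each case $(*)$ allows the integrals to be reordered.

Fusion transforms are unitary, and flipping back gives the inverse. They commute when their quadrilaterals do not overlap, and they obey the pentagon relation. These generate all relations among the flips of a polygon, because the associahedron is simply connected. Therefore we obtain an amplitude $Y_C(\xi)$ for every triangulation $\xi$ of the faces of $C$. These amplitudes are related by fusion, and $Y(t)=Y_C(\partial t)$ for every cone $t$.

So far $Y_C(\xi)$ is defined only as an $L^2$ function of the diagonal weights. We need it pointwise, since a cell may be glued to itself. Choose a vertex $v$, cone from $v$ using $\xi$ on the faces not containing $v$, and attach flat tetrahedra to turn the fans at $v$ into $\xi$. With the flip sequences of section \ref{ss:kojima}, this is a formula for $Y_C(\xi)$ to which $(*)$ applies. So $Y_C(\xi)$ is continuous and obeys \eqref{star}, with $\zeta_e=\zeta$ except possibly on diagonals of faces containing $v$. Every face misses some vertex. Taking the geometric mean of these bounds over $v$, we find for some $\zeta'>0$
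\begin{align}\label{cell}
|Y_C(\xi)|\lesssim\exp\Big(-Q\sum_e(\alpha_C(e)+\zeta')P_e\Big)\ ,
\end{align}
where $\alpha_C(e)$ is the dihedral angle of $C$, equal to $\pi$ on diagonals. The fusion relations between the $Y_C(\xi)$ are then absolutely convergent integrals, and by continuity they hold pointwise.

Now triangulate each face of the decomposition once, using the same diagonals on both sides, and define
\begin{align}\label{poly}
Z(\vecP)=\int_0^\infty\prod_e dP_e\,\rho_0(P_e)\prod_CY_C(\xi)\ .
\end{align}
The integral is over the diagonals and the internal edges of the decomposition, and it converges absolutely by \eqref{cell}. To compare two choices that differ by a flip, use one on each side of the face and insert the $6j$-symbol of the flip. The enlarged integral converges absolutely by \eqref{cell} and Lemma 1. Integrating out one diagonal or the other gives \eqref{poly} for the two choices. Hence $Z$ depends only on the decomposition.

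Finally, let $T$ be any convergent Kojima triangulation. By Theorem 1 we may do its integrals in any order. Integrating the edges interior to the cells gives the amplitudes $Y_C(\partial t)$. Then, in each face, we absorb the flat tetrahedra one at a time into the cell on one side, using the fusion relation. What remains is \eqref{poly}. The decomposition is canonical and the hyperbolic metric is unique, so $Z$ depends only on the labeled pair $(M_E,\Gamma)$. This proves Theorem 3.

\appendix

\section{The double sine function and the $6j$-symbol}\label{app}

\subsection{Known properties}

The double sine function is defined for $|{\rm Re}\,z|<Q/2$ by
\begin{align}\label{Sb}
L(z):=\log S_b(\tfrac Q2+z)=\int_0^\infty\frac{dt}t\left[\frac zt-\frac{\sinh(2zt)}{2\sinh(bt)\sinh(t/b)}\right]\ ,
\end{align}
and continued by $S_b(u+b^{\pm1})=2\sin(\pi b^{\pm1}u)S_b(u)$. Its poles are at $u=-jb-k/b$ and its zeros at $u=Q+jb+k/b$, for integers $j,k\geq0$. The pole at zero is simple. For $z=x+iy$ with $\pm y\geq1$,
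\begin{align}\label{asym}
L(z)=\mp\frac{i\pi}2\Big(z^2-\frac{b^2+b^{-2}}{12}\Big)+O\big((1+|x|)e^{-\gamma|y|}\big)
\end{align}
with $\gamma>0$. This is proved in \cite{Ru} for bounded $x$, and the shift relation extends it to all $x$.

Let $a_k=Q/2+iP_k$ with $P_k$ real. Let $t_1,\dots,t_4$ be the sums of the $a_k$ over the four faces. Let $q_1,q_2,q_3$ be the sums over $(1245)$, $(1346)$, $(2356)$, and set $q_4=2Q$. The formula of Teschner and Vartanov \cite{TV}, in the notation of \cite{L1}, is
\begin{align}\label{TV}
W(P)=\mathcal N\prod_{i,j=1}^4S_b(q_j-t_i)^{-1/2}\int\frac{du}i\,\prod_{j=1}^4S_b(u-t_j)S_b(q_j-u)\ .
\end{align}
The contour is a vertical line with $3Q/2<{\rm Re}\,u<2Q$. The product in front of the integral is a phase, because ${\rm Re}(q_j-t_i)=Q/2$. The constant $\mathcal N$ is fixed by the normalization of $\rho_0$, and its value plays no role. The function $W$ is real, continuous, tetrahedrally symmetric, and even in each $P_k$ \cite{TV,L1}.

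The fusion transform
\begin{align}\label{fusion}
g(x)\ \longmapsto\ \int_0^\infty dx\,\rho_0(x)\sixj{P_1}{P_2}{x}{P_4}{P_5}{x'}g(x)
\end{align}
is unitary on $L^2(\R_+,\rho_0)$ and satisfies the pentagon relation \cite{PT,TV}. In terms of kernels, the pentagon says that integrating three tetrahedra over their common edge gives the two tetrahedra of the 3-2 move. This integral converges absolutely by Lemma 1, and both sides are continuous in the nine remaining weights.

\subsection{Positivity of $K_b$}\label{app:pos}

Up to a phase, the constant $K_b$ in \eqref{Kb} is the figure-eight state integral of \cite{AK}. Its integrand oscillates, so we look for a contour on which it is positive.

Let $\omega$ run over the numbers $(j+\frac12)b+(k+\frac12)/b$ with $j,k\geq0$. Differentiating \eqref{Sb} and expanding the denominator gives
\begin{align}
L'(z)=L'(0)-\sum_\omega\frac{2z^2}{\omega(\omega^2-z^2)}\ ,\qquad L'(0)=\int_0^\infty dt\left[\frac1{t^2}-\frac1{\sinh(bt)\sinh(t/b)}\right]>0\ .
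\end{align}
Put $\phi={\rm Im}\,L$ and fix $y>0$. Since $L'$ is positive on the imaginary axis, $\phi(iy)>0$. For $x<0$,
\begin{align}\label{mono}
\partial_x\phi=\sum_\omega\frac{4\omega|x|y}{(x^2+y^2-\omega^2)^2+4\omega^2y^2}>0\ .
\end{align}
Each term with $\omega\geq y$ has integral at least $\pi/2$ over $x<0$. Hence $\phi\to-\infty$ as $x\to-\infty$, and there is a unique $x(y)<0$ where $\phi$ vanishes.

Near the real interval $(-Q/2,0)$, the function $\phi/y$ is smooth and even in $y$. On the interval it equals $L'(x)$, which increases from $-\infty$ to $L'(0)$ with positive derivative. By the implicit function theorem, $x(y)$ extends to a smooth even function on $\R$, with $-Q/2<x(0)<0$. Along this curve $L$ is real and even in $y$.

For large $|y|$, equations \eqref{asym} and \eqref{mono} give $-2|y|<x(y)<-|y|/2$. They also give $|e^{2L}|\lesssim e^{-\pi Q|y|/2}$ between the curve and the line $x=-Q/4$. We can therefore move the contour from this line to the curve, and no poles are crossed. The result is
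\begin{align}
K_b=\int_\R dy\,\big(1-ix'(y)\big)\,e^{2L(x(y)+iy)}=\int_\R dy\,e^{2L(x(y)+iy)}>0\ ,
\end{align}
where the term with $x'(y)$ drops out because it is odd.

\end{document}
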